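\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,dsfont}
\usepackage[left=3cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\gen}{\mathcal{A}}
\newcommand{\1}{\mathds{1}}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\sep}{\operatorname{sep}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{conjecture}[problem]{Conjecture}

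\title{\Large\bf The critical value of the contact process on dynamical percolation is not monotone in the update speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the contact process on dynamical percolation, each edge of a base graph is refreshed at speed $v$ and is then open with probability $p$, and the infection crosses only open edges. Linker and Remenik left open whether the critical infection rate $\lambda_c$ is monotone in $v$. We show that in general it is not. If $m$ denotes the mean number of open edges at a vertex, we prove that
\[
\lambda_c=\frac1m+\frac1{m^2}\Big(p+(1-p)\frac{v}{(1+v)(2+v)}\Big)+O(m^{-9/4}).
\]
This holds on the nearest-neighbour lattice $\IZ^d$, uniformly in $d$ and $p$, and on lattices of sufficiently long finite range in every dimension $d\geq1$. In particular, for every $p\in(0,1)$ and all large $d$, there are infection rates at which the process on $\IZ^d$ survives when the updates are slow, survives when they are fast, and dies out at an intermediate speed. The proof rests on a wait-and-see process that also remembers the edges found to be closed.\\[0.5em]
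{\footnotesize\textit{2020 Mathematics Subject Classification --} Primary 60K35, Secondary 82C22, 82C43}
\end{abstract}

\section{Introduction}

Contacts between individuals form and dissolve while an epidemic is in progress. It is natural to ask whether a faster turnover of contacts helps or hinders the infection when their average number is kept fixed. A standard setting for this question is the contact process of Harris \cite{Harris}. Here infected vertices of a graph recover at rate one and pass the infection to each neighbour at rate $\lambda$. We refer to \cite{Liggett} for the theory on fixed graphs.

Linker and Remenik \cite{LR} introduced the version in which the graph is a \emph{dynamical percolation}. Every edge is updated at speed $v$, and after an update it is open with probability $p$. The critical rate $\lambda_c(p,v)$ is non-increasing in $p$ by an obvious coupling, but there is no such coupling for $v$. It was observed in \cite{LR} that $\lambda_c(p,v)/v$ is non-increasing in $v$, and the monotonicity of $\lambda_c(p,v)$ itself was left open.

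The known results suggest that speed helps the infection. On $\IZ$, the critical rate tends to $\lambda_c(\IZ)/p$ as $v\to\infty$ and, for $p<1$, it diverges as $v\to0$ \cite{LR}. Hil\'ario, Ungaretti, Valesin and Vares \cite{HUVV} proved the divergence on $\IZ^d$ for all $p$ below the percolation threshold, and showed that $\lambda_c$ stays bounded above that threshold. Deshayes and Marchand \cite{DM} recently showed that, for $d\geq 2$ and some slightly subcritical $p$, the critical rate is finite at every speed. For random regular graphs that evolve by edge switching \cite{SOV}, Schapira and Valesin \cite{SV} proved that the critical rate is strictly decreasing in the switching rate. To our knowledge, monotonicity for dynamical percolation on $\IZ^d$ had not been decided for any $d$.

A second line of research concerns graphs with very large degrees. Jacob and M\"orters \cite{JM} and Jacob, Linker and M\"orters \cite{JLM} proved extinction on evolving scale-free networks by means of a \emph{wait-and-see process}, which inspects an edge only when the infection tries to use it. Cardona-Tob\'on, Ortgiese, Seiler and Sturm \cite{COSS} carried this method to infinite graphs. Their key tool is a weighted score, in which each revealed edge pays in advance for the infections it may still cause.

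In this article we sharpen the method of \cite{COSS} until it determines the critical rate to second order. Our main result (see Theorem~\ref{thm:main}) is an expansion of $\lambda_c$ in the inverse of the mean open degree. The first term does not depend on $v$. The second increases up to $v=\sqrt2$ and decreases afterwards. As a consequence (see Corollary~\ref{cor:nonm}), the critical rate is not monotone in $v$ on $\IZ^d$ in high dimension, nor on certain finite-range graphs in every dimension, including dimension one. For nearest-neighbour edges in low dimension, which includes the main example $\IZ$ of \cite{LR}, the question remains open.

\section{Model dynamics}

Let $G=(\IZ^d,E)$, where $\{x,y\}\in E$, written $x\sim y$, if $x-y$ belongs to a finite symmetric set $\cN$. Let $p\in(0,1]$ and put
\[
n:=|\cN|,\qquad m:=np .
\]
We consider two settings.
\begin{itemize}
\item[(NN)] \emph{Nearest-neighbour lattice}: $\cN=\{z:|z|_1=1\}$, so that $n=2d$. There is no restriction on $p$.
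\item[(SO)] \emph{Spread-out lattice}: $\cN=\{z:0<|z|_\infty\leq R\}$, with $d\geq1$ arbitrary and $p$ such that $m\leq\log R$.
\end{itemize}

The \emph{background process} $\bfB_t\subset E$ is the set of open edges at time $t$. The edges evolve independently. A closed edge opens at rate $vp$ and an open edge closes at rate $v(1-p)$, where $v>0$ is the \emph{update speed}. At time $0$ the edges are open independently with probability $p$, so that $\bfB$ is stationary.

The \emph{infection process} $\bfC_t\subset\IZ^d$ starts from $\bfC_0=\{0\}$. When $\bfB_t=B$, it has the transitions
\[
\begin{aligned}
C&\mapsto C\cup\{x\}&&\text{at rate }\lambda\,|\{y\in C:\{x,y\}\in B\}|,\\
C&\mapsto C\setminus\{x\}&&\text{at rate }1 .
\end{aligned}
\]
The critical value is
\[
\lambda_c(p,v):=\inf\big\{\lambda>0:\ \IP(\bfC_t\neq\emptyset\text{ for all }t\geq0)>0\big\}.
\]

\section{Main results}

Define
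\begin{equation}\label{eq:Gamma}
\Gamma(p,v):=p+(1-p)\,\phi(v),\qquad \phi(v):=\frac{v}{(1+v)(2+v)} .
\end{equation}

\begin{theorem}\label{thm:main}
For all $0<v_0\leq v_1<\infty$ there is a constant $m_0=m_0(v_0,v_1)$ with the following property. In both settings \textup{(NN)} and \textup{(SO)}, if $m\geq m_0$ and $v\in[v_0,v_1]$, then
\[
\Big|\lambda_c(p,v)-\frac1m-\frac{\Gamma(p,v)}{m^2}\Big|\leq m^{-9/4}.
\]
\end{theorem}

Since $1/\phi(v)=v+3+2/v$, the function $\phi$ is strictly increasing on $(0,\sqrt2]$ and strictly decreasing on $[\sqrt2,\infty)$. Comparing three speeds gives the announced answer to the monotonicity question.

\begin{corollary}\label{cor:nonm}
The inequality
\begin{equation}\label{eq:nonm}
\lambda_c(p,1)>\max\big\{\lambda_c(p,\tfrac15),\ \lambda_c(p,10)\big\}
\end{equation}
holds in each of the following cases.
\begin{itemize}
\item[(i)] The lattice is nearest-neighbour, $p\in(0,1)$ is arbitrary and $d\geq d_0(p)$.
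\item[(ii)] The lattice is spread-out, $d\geq1$ is arbitrary, $R\geq R_0$ and $p=m_1/n$. Here $R_0$ and $m_1$ are absolute constants.
\end{itemize}
In particular, there is an interval of infection rates for which the process survives with positive probability at speeds $1/5$ and $10$, but dies out almost surely at speed $1$.
\end{corollary}

\subsection{Heuristics for the second-order term}

We explain \eqref{eq:Gamma} for small $p$. This explanation is not used in the proofs. When $\lambda\approx1/m$, an infected vertex causes about $\lambda m$ infections before it recovers. The memory of the edges changes this number in two ways, both of order $\lambda$.

\textbf{Loss.} After an edge has been tried once, it offers no new contact until it is updated. During one infectious period, the expected number of first tries along a given edge is $\lambda(1+v)/(1+v+\lambda)$. The number of infections caused by first tries is therefore about $\lambda m\big(1-\lambda/(1+v)\big)$.

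\textbf{Gain.} Just after a transmission, the edge is open and both of its ends are infected. With probability $2/(2+v)$ one end recovers before the edge is updated. The other end then reinfects it with probability about $\lambda/(1+v)$.

Adding the two effects, the reproduction number is approximately
\[
\lambda m-\frac{\lambda}{1+v}+\frac{2\lambda}{(1+v)(2+v)}=\lambda m-\lambda\phi(v).
\]
For large $v$ both corrections vanish, and for small $v$ they cancel. In between, the loss is the larger one, because the gain requires the edge to outlast a recovery.

\subsection{Strategy of the proof}

The proof has three steps. First, we derive differential equations for the mean number of infected vertices and for three pair statistics. These equations are closed up to terms that involve two adjacent edges. Second, we bound those terms with linear and quadratic versions of the score from \cite{COSS}. This determines $\IE|\bfC_t|$ up to a factor $1+o(1)$ until time $m^{4/3}$, which is long enough for the second-order term to have a large effect. Third, we show that a small mean at this time implies extinction and that a large mean implies survival.

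\medskip
\textbf{Outline of the article.} Section~\ref{sec:disc} compares the results with earlier work and lists open problems. Section~\ref{sec:prelim} contains the graphical representation and the wait-and-see process. The mean is computed in Section~\ref{sec:mean}. Theorem~\ref{thm:main} and Corollary~\ref{cor:nonm} are proved in Section~\ref{sec:proof}.

\section{Discussion}\label{sec:disc}

\textbf{Comparison with the static lattice and the fast limit.} For $p=1$, Theorem~\ref{thm:main} says that $\lambda_c(\IZ^d)=(2d)^{-1}+(2d)^{-2}+O(d^{-9/4})$. The leading term is classical \cite{HL}. Expansions for static spread-out models were obtained with the lace expansion in \cite{HS}, and we do not claim the case $p=1$ as new. Dividing by $p$ gives $1/m+p/m^2$. This agrees with letting $v\to\infty$ in \eqref{eq:Gamma}, as the fast limit of \cite{LR} suggests it should.

\textbf{Comparison with earlier methods.} Two couplings are used in \cite{COSS}. The wait-and-see process there remembers only edges that have transmitted. It therefore keeps the gain and discards the loss. Broman's coupling \cite{Broman} gives a smaller process with the constant infection rate
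\[
\tfrac12\Big(\lambda+v-\sqrt{(\lambda+v)^2-4\lambda vp}\Big),
\]
which is increasing in $v$ and contains no gain. Neither comparison is accurate to second order. We also remember the edges that were found closed, so that our wait-and-see process is an exact description of the infection. We then use the score for survival as well as for extinction.

\textbf{Comparison with other dynamical graphs.} In \cite{JM,JLM,COSS}, fast updating can create a subcritical phase by weakening vertices of very large degree. That mechanism needs a heterogeneous graph, whereas our graphs are transitive and all edges have the same $p$ and $v$. For rewired networks with heterogeneous degrees, a non-monotone threshold has been predicted by a non-rigorous moment closure \cite{StOnge}. The equations in Subsection~\ref{sec:ode} are of the same general type, and our work consists in controlling the closure error and passing to infinite time. Theorem~\ref{thm:main} also shows that the monotonicity proved in \cite{SV} for switching dynamics does not extend to independent edge updates.

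Our constants depend on $v_0$, so the theorem does not cover the limit $v\to0$. The formula suggests the following.

\begin{conjecture}
In the setting (NN) with fixed $p\in(0,1)$, the expansion holds with an error $o(m^{-2})$ uniformly in $v\geq0$. In particular, the speeds that maximise $\lambda_c(p,\cdot)$ tend to $\sqrt2$ as $d\to\infty$.
\end{conjecture}

\begin{problem}
What is the smallest $d$ for which $\lambda_c(p,\cdot)$ fails to be monotone on the nearest-neighbour lattice for some $p$? Is it monotone for $d=1$?
\end{problem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphical representation}

Each vertex carries a Poisson process of \emph{recovery marks} of rate $1$. Each edge carries a Poisson process of \emph{infection marks} of rate $\lambda$ and a Poisson process of \emph{updates} of rate $v$. Each update, and also time $0$ on each edge, has a label that is uniform on $[0,1]$. All of these objects are independent. An edge is open when its most recent label is at most $p$.

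An \emph{infection path} moves forward in time and avoids recovery marks. It may cross an edge at an infection mark if the edge is open at that moment. The set $\bfC_t$ consists of the vertices reached at time $t$ by an infection path from $(0,0)$. This set increases with $\lambda$, with the set of open edges and with the initial condition. We write
\[
\eta_x=\1_{\{x\in\bfC_t\}},\qquad \omega_{xy}=\1_{\{\{x,y\}\in\bfB_t\}},
\]
and suppress the time when it is clear from the context.

The number of vertices infected up to a given time is dominated by a Yule process of rate $\lambda n$. Hence it has finite moments of all orders, and so do exponentials of the distance travelled. This justifies each use of Dynkin's formula below and shows that the expectations we differentiate are continuously differentiable.

\subsection{The wait-and-see process}

An edge becomes \emph{revealed} at an infection mark if exactly one of its ends is infected just before that mark. It stays revealed until its next update. No edge is revealed at time $0$. Put
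\[
r_e:=\begin{cases}1&\text{if $e$ is revealed and open,}\\ p&\text{if $e$ is revealed and closed,}\\ 0&\text{if $e$ is unrevealed.}\end{cases}
\]
Let $\cF_t$ be generated by the times of all marks and updates in $[0,t]$, without their labels, and by the states of the edges at the moments in $[0,t]$ when they were revealed.

\begin{lemma}\label{lem:was}
Given $\cF_t$, the edges that are unrevealed at time $t$ are open independently with probability $p$. The infected set, together with the revealed edges and their states, is a Markov chain with the following transitions.
\begin{itemize}
\item[(i)] An infected vertex recovers at rate $1$.
\item[(ii)] A revealed edge becomes unrevealed at rate $v$.
\item[(iii)] An unrevealed edge with exactly one infected end is revealed at rate $\lambda$. With probability $p$ it is open and its other end becomes infected. Otherwise it is closed.
\item[(iv)] A revealed open edge with exactly one infected end infects its other end at rate $\lambda$.
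\end{itemize}
\end{lemma}

\begin{proof}
Condition on the times of all marks and updates. The states of the edges on the intervals between updates are then independent Bernoulli variables. An infection mark has no effect if the two ends of its edge are in the same state. When the infection is constructed chronologically, a Bernoulli variable therefore has to be inspected only when its edge is revealed. Which variable is inspected next depends only on the marks, the update times and the variables inspected before. So the uninspected variables remain independent with parameter $p$. The rates follow because the marks and updates after time $t$ are independent of $\cF_t$.
\end{proof}

We write $\gen$ for the generator of this chain. By the lemma, distinct edges are conditionally independent given $\cF_t$, and
\begin{equation}\label{eq:filter}
\big|\IE[\omega_e\mid\cF_t]-p\big|\leq r_e .
\end{equation}

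\subsection{Scales and notation}\label{sec:scales}

From now on $v\in[v_0,v_1]$ and $m$ is sufficiently large in terms of $v_0$ and $v_1$. Positive constants $c,C$, and the constants implied by $O(\cdot)$, depend only on $v_0$ and $v_1$ and may change from line to line. We assume that
\begin{equation}\label{eq:a}
\lambda m=1+\frac am\qquad\text{with }|a|\leq3,
\end{equation}
and we set
\[
K:=m^{1/3},\qquad T:=mK,\qquad L:=\sqrt m,\qquad M:=\lceil e^{m^{2/5}}\rceil,\qquad\delta:=M^{-1/4}.
\]
A quantity is \emph{negligible}, written $\negl$, if it is at most $e^{-c\sqrt m}$. It remains negligible after multiplication by fixed powers of $m$, $e^K$ and $M$.

Let $P\varphi(x):=n^{-1}\sum_{y\sim x}\varphi(y)$. For $\ell\in\{1,L\}$ we define a height function $h$ and kernels $g_\ell$ by
\[
\begin{aligned}
\text{(NN):}&\quad h(x)=x_1+\dots+x_d,&\quad g_\ell(x)&=e^{-|x|_1/\ell},\\
\text{(SO):}&\quad h(x)=x_1/R,&\quad g_\ell(x)&=\1_{\{x=0\}}.
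\end{aligned}
\]
In both settings $h$ is linear and $|h|\leq1$ on $\cN$. Moreover, there is a negligible $\epsilon_0$ such that
\begin{equation}\label{eq:Pg}
Pg_\ell\leq\Big(1-\frac1{4\ell}\Big)g_\ell+\epsilon_0 .
\end{equation}
In (SO) this holds because $Pg_\ell\leq1/n\leq e^{-m}$. In (NN), if $|x|_1\leq d/10$, then at most a fraction $1/20$ of the steps from $x$ decrease the norm, and
\[
\tfrac1{20}e^{1/\ell}+\tfrac{19}{20}e^{-1/\ell}\leq1-\tfrac1{4\ell}.
\]
If $|x|_1>d/10$, then $Pg_\ell(x)\leq e^{1-d/(10L)}$, which is negligible since $d\geq m/2$.

Finally, we put
\[
N_t:=|\bfC_t|+\sum_er_e,\qquad u(t):=\IE|\bfC_t|,\qquad \varrho(t):=\IE\sum_er_e,\qquad \cV:=\bigcup_{t\leq T}\bfC_t .
\]

\section{Proofs on a finite time horizon}\label{sec:mean}

\subsection{The score}

For $\beta\in(0,1]$ we assign to each vertex the mass
\[
\mu^\beta(x):=\eta_x+\beta\sum_{e\ni x}r_e .
\]
The \emph{score} with weight $\varphi\geq0$ is $\langle\mu^\beta,\varphi\rangle:=\sum_x\mu^\beta(x)\varphi(x)$. The next lemma is our version of the generator bound in \cite[Section~6]{COSS}. Let $C_0:=12+6v_1$.

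\begin{lemma}\label{lem:score}
Let $2\lambda/v\leq\beta\leq1$. Suppose that $\varphi\geq0$ satisfies $P\varphi\leq(1+\kappa)\varphi+\epsilon$, with $\kappa\in[-1,1]$ and $\epsilon\geq0$. Then
\begin{equation}\label{eq:score}
\gen\langle\mu^\beta,\varphi\rangle\leq\max\{\kappa+C_0\beta,\,-v/2\}\,\langle\mu^\beta,\varphi\rangle+6\epsilon|\bfC|.
\end{equation}
Furthermore, if $\Delta\mu^\beta$ denotes the change of $\mu^\beta$ in a transition, then
\begin{equation}\label{eq:qv}
\sum_{\text{transitions}}\text{rate}\times\|\Delta\mu^\beta\|_1^2\leq CN .
\end{equation}
\end{lemma}

\begin{proof}
For $e=\{x,y\}$ write $\varphi(e)=\varphi(x)+\varphi(y)$. The score then equals $\sum_x\eta_x\varphi(x)+\beta\sum_er_e\varphi(e)$. The four transitions in Lemma~\ref{lem:was} contribute to its drift as follows.
\begin{itemize}
\item[(i)] Recoveries contribute $-\sum_x\eta_x\varphi(x)$.
\item[(ii)] Updates contribute $-\beta v\sum_er_e\varphi(e)$.
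\item[(iii)] An unrevealed edge $e$ from an infected $x$ to a healthy $y$ contributes
\[
\lambda p\big(\varphi(y)+\beta\varphi(e)\big)+\lambda(1-p)\beta p\,\varphi(e)\leq\lambda p\big(\varphi(y)+2\beta\varphi(e)\big).
\]
\item[(iv)] Revealed open edges contribute at most $\lambda\sum_er_e\varphi(e)$.
\end{itemize}
Since $\lambda\leq\beta v/2$, the drift is at most
\[
\sum_x\eta_x\Big(\lambda m(1+2\beta)P\varphi(x)-(1-2\beta\lambda m)\varphi(x)\Big)-\frac v2\,\beta\sum_er_e\varphi(e).
\]
By \eqref{eq:a}, the expression in brackets is at most $(\kappa+6/m+12\beta)\varphi(x)+6\epsilon$. As $\beta\geq1/(mv_1)$, this gives \eqref{eq:score}.

For \eqref{eq:qv}, the four transitions contribute at most
\[
|\bfC|,\qquad 4v\sum_er_e^2,\qquad \lambda n(9p+4p^2)|\bfC|,\qquad \lambda\sum_er_e,
\]
respectively. Each of these is at most $CN$.
\end{proof}

\subsection{A priori bounds}

We first apply Lemma~\ref{lem:score} with the smallest admissible $\beta$.

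\begin{lemma}\label{lem:crude}
We have $\IE N_t^2\leq e^{CK}$ for $t\leq T$, and $\IE|\cV|\leq e^{CK}$. The probability that $\cV$ contains a point with $|h|>m$ is negligible.
\end{lemma}

\begin{proof}
Take $\beta=2\lambda/v$, which is of order $1/m$, and let $Z=\langle\mu^\beta,1\rangle$. Then $N\leq CmZ$, and Lemma~\ref{lem:score} gives
\[
\gen Z\leq\frac CmZ,\qquad \gen Z^2\leq\frac CmZ^2+CmZ .
\]
Gronwall's inequality yields the first bound, since powers of $m$ can be absorbed in $e^{CK}$. New infections occur at total rate at most $2N$, which gives the second bound.

Now let $\theta=1/(2K)$ and $\varphi=e^{\pm\theta h}$. By the symmetry of $\cN$ we have $P\varphi\leq\cosh(\theta)\varphi\leq(1+\theta^2)\varphi$. Hence $e^{-(\theta^2+C/m)t}\langle\mu^\beta_t,\varphi\rangle$ is a non-negative supermartingale started at $1$. By the maximal inequality, the probability in question is at most
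\[
2\exp\big(CK+\theta^2T-\theta m\big)=2\exp\Big(CK-\frac m{4K}\Big).\qedhere
\]
\end{proof}

With a larger $\beta$, the score shows that the infection moves away from any given place. For $\ell\in\{1,L\}$ put $\beta_\ell:=1/(8C_0\ell)$, which exceeds $2\lambda/v$, and define the quadratic score
\[
Q^\ell:=\sum_{x,y}\mu^{\beta_\ell}(x)\,\mu^{\beta_\ell}(y)\,g_\ell(x-y).
\]

\begin{lemma}\label{lem:spread}
The following bounds hold uniformly in $y\in\IZ^d$, $t\leq T$ and $\ell\in\{1,L\}$.
\begin{itemize}
\item[(i)] $\IP(y\in\cV)\leq g_1(y)+\negl$.
\item[(ii)] $\IE\sum_{x\in\bfC_T}g_L(x-y)$ is negligible.
\item[(iii)] $\frac{\mathrm d}{\mathrm dt}\IE Q^\ell_t\leq-\frac c\ell\,\IE Q_t^\ell+C\,\IE N_t+\negl$.
\item[(iv)] $\IE|\{x\in\bfC_T:h(x)\geq\delta\}|\geq(u(T)-1)/4$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\nu\geq0$ be finitely supported and let $\varphi=g_\ell*\nu$. By \eqref{eq:Pg} and \eqref{eq:score},
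\begin{equation}\label{eq:contract}
\gen\langle\mu^{\beta_\ell},\varphi\rangle\leq-\frac c\ell\langle\mu^{\beta_\ell},\varphi\rangle+6\epsilon_0\|\nu\|_1|\bfC| .
\end{equation}
Take for $\nu$ the unit mass at $y$. The score is then at least $1$ whenever $y$ is infected. With $\ell=1$, we stop at the first infection of $y$ or at time $T$, and obtain
\[
\IP(y\in\cV)\leq g_1(y)+6\epsilon_0\int_0^Tu(s)\,\mathrm ds.
\]
With $\ell=L$, Gronwall's inequality bounds the expectation in (ii) by $e^{-cT/L}+6\epsilon_0\int_0^Tu(s)\,\mathrm ds$. Lemma~\ref{lem:crude} now gives (i) and (ii).

For (iii), write $\mu=\mu^{\beta_\ell}$. A transition changes $Q^\ell$ by
\[
2\langle\Delta\mu,g_\ell*\mu\rangle+\langle\Delta\mu,g_\ell*\Delta\mu\rangle\leq2\langle\Delta\mu,g_\ell*\mu\rangle+\|\Delta\mu\|_1^2 .
\]
Apply \eqref{eq:contract} with $\nu$ frozen at the current value of $\mu$, and use \eqref{eq:qv} and $\|\mu\|_1\leq2N$. This gives
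\[
\gen Q^\ell\leq-\frac{2c}\ell Q^\ell+24\epsilon_0N^2+CN.
\]
Taking expectations and using Lemma~\ref{lem:crude} proves (iii).

For (iv), note that the law of $\bfC_T$ is invariant under changing the signs of coordinates. In (NN), give independent uniform signs to the coordinates of a point $x\neq0$. Its height is then zero with probability at most $1/2$, so it is at least $1$ with probability at least $1/4$. This proves (iv) in that setting. In (SO), the function $\varphi=\1_{\{|h|<\delta\}}$ satisfies $P\varphi\leq2\delta+1/R\leq3\delta$. By \eqref{eq:score} with $\kappa=-1$ and $\beta=\beta_1$,
\[
\IE|\{x\in\bfC_T:|h(x)|<\delta\}|\leq e^{-cT}+18\,\delta\, Te^{CK}\leq1 .
\]
The claim follows by symmetry.
\end{proof}

\subsection{The mean number of infected vertices}\label{sec:ode}

\begin{proposition}\label{prop:mean}
Assume \eqref{eq:a}. Uniformly for $t\leq T$,
\[
u(t)=\big(1+O(m^{-2/3})\big)\exp\Big(\big(a-\Gamma(p,v)\big)\frac tm\Big)\qquad\text{and}\qquad\varrho(t)\leq Cu(t).
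\]
\end{proposition}

\begin{proof}
\textbf{Step 1: Exact equations.} With sums over ordered pairs of neighbours, define
\[
A:=\IE\sum_{x\sim y}(\omega_{xy}-p)\eta_x,\qquad
D:=p\,\IE\sum_{x\sim y}\eta_x\eta_y,\qquad
H:=\IE\sum_{x\sim y}\omega_{xy}\eta_x\eta_y .
\]
All three vanish at time $0$. The mean rate of new infections is
\[
J:=\lambda\,\IE\sum_{x\sim y}\omega_{xy}\eta_x(1-\eta_y)=\lambda(mu+A-H).
\]
Dynkin's formula for $(\bfC,\bfB)$ gives
\begin{equation}\label{eq:odes}
\begin{aligned}
u'&=J-u=(\lambda m-1)u+\lambda(A-H),\\
A'&=-(1+v)A+(1-p)J+\cE_A,\\
D'&=-2D+2pJ+\cE_D,\\
H'&=-(2+v)H+vD+2J+\cE_H .
\end{aligned}
\end{equation}
In the last three lines, the multiple of $J$ is the effect of an infection on the edge along which it travels. The remaining term is its effect on the other edges at the newly infected vertex. Let $\sum^*$ denote the sum over $z\sim x\sim y$ with $z\neq y$, and let $I_{zx}:=\lambda\omega_{zx}\eta_z(1-\eta_x)$. Then
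\[
\cE_A=\IE\sum\nolimits^*I_{zx}(\omega_{xy}-p),\qquad
\cE_D=2p\,\IE\sum\nolimits^*I_{zx}\eta_y,\qquad
\cE_H=2\,\IE\sum\nolimits^*I_{zx}\omega_{xy}\eta_y .
\]

\textbf{Step 2: The error terms.} The two edges in each summand are distinct. Conditioning on $\cF_t$ and using \eqref{eq:filter}, we obtain
\[
|\cE_A|+\cE_D+\cE_H\leq5\lambda\,\IE\Theta,\qquad |A|+D+H\leq3\,\IE\Theta',
\]
where
\[
\Theta:=\sum\nolimits^*(p\eta_z+r_{zx})(p\eta_y+r_{xy}),\qquad
\Theta':=\sum_{x\sim y}\eta_x(p\eta_y+r_{xy}).
\]
Write $\mu=\mu^{\beta_1}$, and let $j(z)$ be the number of common neighbours of $0$ and $z$. Since $\eta_x\leq\mu(x)$ and $\sum_{y\sim x}r_{xy}\leq C\mu(x)$, expanding the products gives
\[
\Theta+\Theta'\leq C\sum_{x,y}\mu(x)\mu(y)k(x-y),\qquad
k(z):=\1_{\{z=0\}}+p\1_{\{z\in\cN\}}+p^2j(z)\1_{\{z\neq0\}} .
\]
In (NN) we have $j(z)\leq2$ for $z\neq0$ and $j(z)=0$ for $|z|_1>2$, so $k\leq Cg_1$. In (SO) we have $k\leq g_1+p+p^2n$, and $p+p^2n\leq2m^2e^{-m}$ is negligible. By Lemma~\ref{lem:crude}, in both settings
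\begin{equation}\label{eq:errors}
m\big(|\cE_A|+\cE_D+\cE_H\big)+|A|+D+H\leq C\,\IE Q^1_t+\negl .
\end{equation}

\textbf{Step 3: Comparison with $u$.} Let $\varepsilon=e^{-c\sqrt m}$ bound the negligible terms in \eqref{eq:errors} and in Lemma~\ref{lem:spread}(iii). Lemma~\ref{lem:was} gives $\varrho'\leq4u-v\varrho$. Put
\[
Y:=\IE Q^1_t+\gamma\varrho+\varepsilon,
\]
where $\gamma\geq1$ is a constant large enough that $\gamma v_0/2$ exceeds the constant $C$ in Lemma~\ref{lem:spread}(iii). That lemma, together with \eqref{eq:odes} and \eqref{eq:errors}, shows that on $[0,T]$
\[
Y'\leq-c_1Y+C_1(u+\varepsilon),\qquad |u'|\leq\frac{C_1}m(u+Y),
\]
for certain constants $c_1,C_1>0$.

Let $q:=Y/u$ and $q_*:=3+(2C_1+1)/c_1$. We have $q(0)\leq2$. Suppose that $q$ first reaches $q_*$ at a time $t_*\leq T$. Up to that time $|u'|\leq C_1(1+q_*)u/m$, so $u(t_*)\geq e^{-CK}\geq\varepsilon$. Therefore
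\[
q'(t_*)\leq-c_1q_*+2C_1+\frac{C_1q_*(1+q_*)}m<0
\]
for large $m$, which is a contradiction. Thus $Y\leq Cu$ on $[0,T]$. This proves the bound on $\varrho$, and it also yields
\begin{equation}\label{eq:small}
|A|+D+H=O(u),\qquad |\cE_A|+\cE_D+\cE_H=O(u/m),\qquad J=u+O(u/m).
\end{equation}

\textbf{Step 4: The corrected mean.} Define
\[
f:=u+\lambda\Big(\frac A{1+v}-\frac H{2+v}-\frac{vD}{2(2+v)}\Big).
\]
When we differentiate $f$ using \eqref{eq:odes}, the terms in $A$, $D$ and $H$ cancel. The coefficient of $\lambda J$ is
\[
\frac{1-p}{1+v}-\frac{2+vp}{2+v}=-p-(1-p)\Big(\frac2{2+v}-\frac1{1+v}\Big)=-\Gamma(p,v).
\]
By \eqref{eq:small} we have $f=(1+O(1/m))u$ and
\[
f'=(\lambda m-1)u-\lambda\Gamma(p,v)J+O(u/m^2)=\Big(\frac{a-\Gamma(p,v)}m+O(m^{-2})\Big)f .
\]
Since $f(0)=1$ and $T/m^2=m^{-2/3}$, the proposition follows.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

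\subsection{Extinction}

\begin{proposition}\label{prop:ext}
If $a=\Gamma(p,v)-m^{-1/4}$ in \eqref{eq:a}, then $\int_0^\infty u(t)\,\mathrm dt<\infty$. In particular, the infection dies out almost surely.
\end{proposition}

\begin{proof}
Let $\chi(t):=\int_0^tu(s)\,\mathrm ds$, and let $O$ be the set of edges that are revealed and open at time $T$. We define a second background $\bfB'$ on $[T,\infty)$. Each edge that is revealed at time $T$ receives a new independent Bernoulli($p$) state, which it keeps until its next update. In all other respects $\bfB'$ agrees with $\bfB$. By Lemma~\ref{lem:was}, the process $\bfB'$ and the marks after time $T$ form a stationary graphical representation that is independent of $\cF_T$.

Call an infection mark \emph{exceptional} if it lies on an edge of $O$, after time $T$ and before the next update of that edge. The expected number of exceptional marks is $\lambda\IE|O|/v\leq\lambda\varrho(T)/v$. At any other mark after time $T$, an edge that is open in $\bfB$ is also open in $\bfB'$.

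Cut each infection path at its last exceptional mark, or at time $T$ if it uses none. This shows that after time $T$ the infection is contained in a union of infection processes in $\bfB'$. One of them starts from each point of $\bfC_T$, and one starts from each end of the edge at each exceptional mark.

Given that an edge has no update in $(T,s]$, the configuration $\bfB'_s$ still has the stationary law, and the marks after time $s$ are independent of it. By the Mecke formula for the infection marks, each of the above processes therefore contributes at most $\chi(t)$ to the expected infected time in $[T,T+t]$. Hence
\[
\chi(t)\leq\chi(T+t)\leq\chi(T)+\Big(u(T)+\frac{2\lambda}v\varrho(T)\Big)\chi(t).
\]
By Proposition~\ref{prop:mean}, the bracket is at most $C\exp(-m^{1/12})\leq1/2$. As $\chi(t)$ is finite, we get $\chi(t)\leq2\chi(T)$ for all $t$.
\end{proof}

\subsection{Survival over one round}\label{sec:round}

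For survival we use a block construction, in the tradition of \cite{BDS}. To make successive time intervals independent, we give up a small part of the open edges.

In this subsection and the next, the process of interest has parameters $\hat p$, $\hat m=n\hat p$ and
\begin{equation}\label{eq:lambdaplus}
\lambda=\frac1{\hat m}+\frac{\Gamma(\hat p,v)+\hat m^{-1/4}}{\hat m^2}.
\end{equation}
We set
\[
t_0:=\frac3v\log\hat m,\qquad p:=\hat p\,(1-e^{-vt_0})=\hat p\,(1-\hat m^{-3}),\qquad m:=np .
\]
All notation from Subsection~\ref{sec:scales} onwards refers to the parameters $(p,v,\lambda)$, which again belong to (NN) or (SO). The number $a$ in \eqref{eq:a} equals $\Gamma(\hat p,v)+\hat m^{-1/4}+O(\hat m^{-2})$. Thus $a-\Gamma(p,v)\geq\frac12m^{-1/4}$, and Proposition~\ref{prop:mean} gives
\begin{equation}\label{eq:big}
u(T)\geq\tfrac12\exp\big(\tfrac12m^{1/12}\big),\qquad \IE N_t\leq Cu(T)\quad\text{for }t\leq T.
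\end{equation}

Call two points $x,y$ \emph{separated} if $g_L(x-y)\leq1/e$. This means $|x-y|_1\geq L$ in (NN), and $x\neq y$ in (SO). A set is separated if any two distinct points in it are. Let $\sep(S)$ be the largest size of a separated subset of $S$.

\begin{lemma}\label{lem:sep}
Let $S:=\{x\in\bfC_T:h(x)\geq\delta\}$. Then $e^{-t_0}\,\IE\sep(S)\geq2$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the number of ordered pairs in $S$ that are not separated, including the pairs $(x,x)$. Then $\Pi\leq eQ_T^L$. Lemma~\ref{lem:spread}(iii) and \eqref{eq:big} give $\IE\Pi\leq CLu(T)$.

By Tur\'an's theorem, a graph with $k$ vertices and average degree $\bar d$ has an independent set of size at least $k/(1+\bar d)$. Thus $\sep(S)\geq|S|^2/\Pi$, with the convention $0/0=0$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:spread}(iv) now give
\[
\IE\sep(S)\geq\frac{(\IE|S|)^2}{\IE\Pi}\geq\frac{c\,u(T)}L .
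\]
Since $e^{t_0}L$ is at most a fixed power of $m$, the claim follows from \eqref{eq:big}.
\end{proof}

A \emph{round} is a time interval of length $t_0+T$, which we describe as $[0,t_0+T]$. We define an auxiliary background on its last part $[t_0,t_0+T]$. At time $t_0$, an edge is open if it was updated during $(0,t_0]$ and its latest label is at most $\hat p$. At each later update it is declared open if the new label is at most $p$. This is a stationary dynamical percolation with parameters $(p,v)$. It is contained in the true background, and it depends only on the updates and labels within the round.

A \emph{round path} stays at its starting vertex during $[0,t_0]$ without meeting a recovery mark. It then continues as an infection path in the auxiliary background. Every round path is a true infection path.

\begin{lemma}\label{lem:round}
Let $b\in\mathbb R$ and $\Delta\geq m$, and let $\{x_1,\dots,x_M\}$ be a separated subset of $\{|h-b|\leq\Delta\}$. Consider the endpoints of the round paths that start in this set and stay in
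\[
\mathcal S:=\{|h-b|\leq\Delta+m\}.
\]
With probability at least $1-M^{-1/2}$, these endpoints contain a separated set of $M$ points on which $|h-b|\leq\max\{\Delta-\delta,m\}$.
\end{lemma}

\begin{proof}
\textbf{Reduction to independent copies.} For $j=1,\dots,M$ in turn, start an infection from $x_j$ at time $t_0$ and run it for time $T$ in the auxiliary background. Restrict it to the subgraph induced by $\mathcal S$, after deleting $x_{j+1},\dots,x_M$ and all vertices visited by the first $j-1$ infections.

For each finite set $F$, the event that the first $j-1$ infections visit exactly $F$ depends only on the vertices of $F$ and the edges touching $F$. So do their trajectories on that event. The $j$-th infection uses none of these vertices and edges. The joint law is therefore unchanged if each infection is built from its own independent copy of the graphical representation, and we do so.

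Let $\bfC^j$ be the unrestricted infection from $x_j$ in the $j$-th copy, with time counted from $t_0$. Let $\cV_j$ be the set it visits. If the sets $\cV_j$ are disjoint and contained in $\mathcal S$, then by induction all the restricted infections equal the unrestricted ones.

\textbf{Three negligible events.} We exclude the following.
\begin{itemize}
\item[(a)] Some $\cV_j$ contains a point with $|h-h(x_j)|>m$. By Lemma~\ref{lem:crude} and a union bound, this has negligible probability.
\item[(b)] The sets $\cV_i$ and $\cV_j$ intersect for some $i\neq j$. Since $x_i$ and $x_j$ are separated, every $y$ satisfies $\min\{g_1(y-x_i),g_1(y-x_j)\}\leq e^{-L/2}$. By independence and Lemma~\ref{lem:spread}(i), the probability of (b) is at most
\[
\sum_{i<j}\sum_y\IP(y\in\cV_i)\,\IP(y\in\cV_j)\leq M^2\big(e^{-L/2}+\negl\big)\,\IE|\cV|,
\]
which is negligible.
\item[(c)] For some $i\neq j$, a point of $\bfC^i_T$ and a point of $\bfC^j_T$ are not separated. By independence, this has probability at most
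\[
eM^2u(T)\sup_y\IE\sum_{x\in\bfC_T}g_L(x-y),
\]
which is negligible by Lemmas~\ref{lem:crude} and~\ref{lem:spread}(ii).
\end{itemize}

\textbf{Counting the endpoints.} Let $\sigma_j=1$ if $h(x_j)\leq b$, and $\sigma_j=-1$ otherwise. Put
\[
S_j:=\big\{y\in\bfC^j_T:\sigma_j\big(h(y)-h(x_j)\big)\geq\delta\big\}.
\]
Let $\xi_j:=\sep(S_j)$ if $x_j$ has no recovery mark during $[0,t_0]$, and $\xi_j:=0$ otherwise. The $\xi_j$ are independent. By symmetry and Lemmas~\ref{lem:sep} and~\ref{lem:crude}, they satisfy $\IE\xi_j\geq2$ and $\IE\xi_j^2\leq e^{CK}$. Chebyshev's inequality gives
\[
\IP\Big(\sum_{j}\xi_j<M\Big)\leq\frac{e^{CK}}M .
\]
Outside this event and the events (a)--(c), the separated subsets counted by the $\xi_j$ combine into one separated set of at least $M$ endpoints. Each of its points lies at a height between $\delta$ and $m$ away from that of its starting vertex, in the direction $\sigma_j$. It therefore satisfies $|h-b|\leq\max\{\Delta-\delta,m\}$. Finally, $e^{CK}/M+\negl\leq M^{-1/2}$.
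\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:nonm}}

We use the following standard result on dependent oriented percolation \cite[Theorem~4.1]{Durrett}. Consider the sites $(i,k)\in\IZ\times\mathbb N_0$ with $i+k$ even, with bonds from $(i,k)$ to $(i\pm1,k+1)$. Each site is open or closed. There is a $\gamma_0>0$ with the following property. Suppose that any $j$ sites at pairwise $\ell^\infty$-distance greater than $8$ are all closed with probability at most $\gamma_0^j$. Then, with positive probability, there is an infinite open path from $(0,0)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound on $\lambda_c$ follows from Proposition~\ref{prop:ext} and monotonicity in $\lambda$. For the upper bound, we show that the process with parameters $\hat p$ and \eqref{eq:lambdaplus} survives with positive probability.

Call a separated set of $M$ points an \emph{$i$-set} if $|h-im|\leq m$ on it. There exists a $0$-set. In (NN) we can take multiples of $\lceil L\rceil(e_1-e_2)$, and in (SO) we can take multiples of $e_1$, since $R\geq M$. With positive probability a given $0$-set is infected at time $1$, and we condition on this event. We divide $[1,\infty)$ into \emph{epochs}, each consisting of $k_0:=\lceil m/\delta\rceil$ rounds. The round paths do not depend on anything that happened up to time $1$.

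Suppose that an $i$-set is infected at the start of an epoch. Apply Lemma~\ref{lem:round} in each of the $k_0$ rounds, with $b=(i+1)m$ and initially $\Delta=2m$, choosing the new set each time by a fixed rule. Each successful round lowers $\Delta$ by $\delta$ until it reaches $m$. If all rounds succeed, an $(i+1)$-set is infected at the end of the epoch. We do the same with $b=(i-1)m$. Given the past, the probability that one of these two attempts fails is at most
\[
2k_0M^{-1/2}\leq4mM^{-1/4}\leq\gamma_0 .
\]
Given the initial $i$-set, both attempts depend only on the marks, updates and labels of this epoch in the region $\{|h-im|\leq4m\}$.

We now assign sets to sites recursively. The site $(0,0)$ carries the initial $0$-set. A site $(i,k)$ that carries an $i$-set is declared open if both attempts from this set in epoch $k$ succeed. In that case it passes the resulting sets to $(i\pm1,k+1)$. A site that receives two sets keeps the one coming from the left. Sites that carry no set are declared open.

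Given the past at the start of epoch $k$, each site in row $k$ is closed with probability at most $\gamma_0$. Sites in that row at pairwise distance greater than $8$ are conditionally independent, because their regions are disjoint. Conditioning row by row verifies the hypothesis of the percolation result. So with positive probability there is an infinite open path from $(0,0)$. Every site on this path carries a set that is infected at the start of its epoch, and hence the infection survives.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nonm}]
We have $\phi(1)=1/6$ and $\phi(1/5)=\phi(10)=5/66$, and the difference of these values is $1/11$. Let $m_0=m_0(1/5,10)$. By Theorem~\ref{thm:main}, the inequality \eqref{eq:nonm} holds whenever
\[
m\geq m_0\qquad\text{and}\qquad\frac{1-p}{11}>2m^{-1/4}.
\]
In case (i) we have $m=2dp$, so both conditions hold for large $d$. In case (ii) take $m_1=\max\{m_0,45^4\}$ and $R_0=e^{m_1}$. Then (SO) is satisfied and $p\leq1/2$, so both conditions hold again. Every $\lambda$ strictly between the two sides of \eqref{eq:nonm} has the property stated at the end of the corollary.
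\end{proof}

\end{document}
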